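\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\Box$\par\bigskip}

\title{Harmonic Polynomial Approximation and the Rigidity of the Bernstein--Walsh Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a compact set $K\subset\R^N,$ $N\ge3,$ with connected complement, on which every geometric rate of approximation by harmonic polynomials is equivalent to harmonic continuation to some open set, is either a ball or is contained in the zero set of a non-trivial function harmonic near $K.$ Both cases occur. This answers a question posed by Levenberg in 2006, \cite{L}. For connected $K$ the conclusion persists for general nested spaces of harmonic approximants. We also answer the corresponding question for every homogeneous elliptic operator with constant coefficients.
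\end{abstract}

\section{Introduction}

In one complex variable, the speed at which a function can be approximated by polynomials tells exactly how far it can be continued. Indeed, if $K\subset\C$ is a regular compact set with connected complement and Green function $g_K,$ then the Bernstein--Walsh theorem \cite{W} states that the $n$th roots of the errors of best polynomial approximation to $f\in C(K)$ have upper limit at most $1/R<1$ if and only if $f$ extends holomorphically to $\{g_K<\log R\}.$

Our subject is the analogous statement for harmonic functions. Throughout, $K\subset\R^N$ is a compact set {\it with connected complement}. For $f\in C(K)$ set
\[
d_n(f):=\min\{\|f-p\|_K\,:\,p\ \hbox{a harmonic polynomial of degree at most}\ n\},
\]
where $\|\cdot\|_K$ is the sup-norm. We say that $K$ is {\it sharp} if for every $R>1$ there is an open set $D\supset K$ such that, for $f\in C(K),$
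\begin{equation}\label{Sharp}
\limsup_{n\to\infty}d_n(f)^{1/n}\le\frac1R
\quad\Longleftrightarrow\quad
f\ \hbox{extends harmonically to}\ D.
\end{equation}
Nothing is assumed about $D,$ or about how it depends on $R.$ Our functions are complex valued; real valued functions give the same notion.

To speak of {\it the} continuation of $f$ one needs $K$ not to be too thin. We call $K$ {\it determining} if it has a point $a$ such that every function which is harmonic near $K$ and zero on $K$ vanishes identically near $a.$ This is a weak requirement. If it fails then, by compactness, a generic linear combination of finitely many of the offending functions is harmonic near $K,$ is zero on $K,$ and does not vanish identically near any point of $K.$ Thus every $K$ of positive measure is determining.

\medskip

In the plane sharp sets are plentiful: by Walsh's theory the closure of any Jordan domain is one, with $D=\{g_K<\log R\}.$ For $N\ge3,$ Andrievskii \cite{A} and Bagby and Levenberg \cite{BL1,BL2} showed that functions harmonic near $K$ can be approximated at {\it some} geometric rate. Bagby and Levenberg also obtained converse statements, under regularity assumptions on $K,$ and extensions to elliptic equations. Zahariuta \cite{Z1,Z2} studied extremal functions for spaces of harmonic functions, in particular on spheroids. An exact statement is known for the closed unit ball, which satisfies (\ref{Sharp}) with $D=\{|x|<R\}.$ The first of the open problems in Levenberg's survey \cite[Section 15]{L} asks whether, for $N>2,$ such a sharp theorem holds for any compact set other than a ball. To our knowledge this has remained open. The answer is as follows.

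\begin{quote}
{\it For $N\ge3,$ a determining set $K$ is sharp if and only if it is a closed ball} (Theorem \ref{Main}). {\it The word ``determining'' cannot be omitted, as a line segment is sharp} (Proposition \ref{Segment}).
\end{quote}

The obstruction does not come from the choice of polynomials. If $K$ is connected and determining, and is not a ball, then (\ref{Sharp}) cannot hold throughout any interval $1<R<R_0,$ even when the polynomials are replaced by other nested spaces of harmonic functions of subexponential dimension (Theorem \ref{Rigid}).

In Section \ref{Levels} we identify the domains in (\ref{Sharp}) with the sublevel sets of a continuous function $g$ that measures extremal growth. In Section \ref{Carleman} we show that {\it both} $g$ and $-g$ satisfy a weak Carleman estimate. In Section \ref{Laplace} we deduce that $g$ is smooth, and is a limiting Carleman weight in the sense of Kenig, Sj\"ostrand and Uhlmann \cite{KSU}. The level sets of such weights are known to be pieces of spheres or hyperplanes \cite{DKSU}, and this leads to the result. Finally, in Section \ref{Elliptic} we show that, up to a linear change of variables and a constant factor, the powers of the Laplacian are the only homogeneous elliptic operators having a sharp determining set.

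\section{The Domains as Level Sets of Extremal Growth}\label{Levels}

From now on $N\ge3.$ Let $P$ be a homogeneous polynomial of degree $m\ge1,$ with complex coefficients, such that $P(\xi)\ne0$ for $0\ne\xi\in\R^N.$ For an open set $O,$ let $\cS(O)$ be the space of solutions of $P(\partial)u=0$ in $O.$ The words {\it sharp} and {\it determining} are defined for $P$ by replacing harmonic functions by solutions. The case of the Introduction is $P(\partial)=\Delta.$

We will use the following standard facts (see \cite[Sections 4.4 and 7.1]{H2} for the first two).

\begin{itemize}
\item[(E1)] There is a locally integrable fundamental solution $E,$ real analytic off the origin. We write $E_y:=E(\cdot-y).$ Since $P(\partial)E_y=\delta_y,$ the singularity of $E_y$ at $y$ is not removable.
\item[(E2)] Solutions are real analytic, and $\cS(O)$ is a Fr\'echet space under locally uniform convergence.
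\item[(E3)] If $O$ is connected, $B\subset O$ is a closed ball and $L\subset O$ is compact, then there are $C$ and $0<\theta<1$ with $\|u\|_L\le C\|u\|_B^\theta\|u\|_O^{1-\theta}$ for all bounded $u\in\cS(O).$ This follows from the two-constants theorem, as solutions extend holomorphically, with bounds, to a fixed complex neighbourhood of each compact subset of $O.$
\item[(E4)] Call $0\ne\zeta\in\C^N$ {\it characteristic} if $P(\zeta)=0.$ Then $F(\zeta\cdot x)$ is a solution for every entire $F,$ where $\zeta\cdot x:=\sum\zeta_jx_j.$ By ellipticity, $\{\re(\lambda\zeta):\lambda\in\C\}$ is a two-dimensional subspace of $\R^N.$ Every two-dimensional subspace arises in this way: take a basis $\xi,\eta$ and let $\zeta=\xi+\omega\eta,$ where $P(\xi+\omega\eta)=0.$
\end{itemize}

We work in the following setting. The set $K$ is determining, with distinguished point $a.$ We are given a connected open set $G\supset K$ and non-zero finite dimensional spaces
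\[
V_0\subset V_1\subset\cdots\subset\cS(G),\qquad\log\dim V_n=o(n).
\]
Note that $\|\cdot\|_K$ is a norm on $\cS(G).$ Let $d_n(f)$ now be the distance in $C(K)$ from $f$ to $V_n$ and, writing $R=e^t,$ let
\[
X_t:=\{f\in C(K)\,:\,\limsup_{n\to\infty}d_n(f)^{1/n}\le e^{-t}\}.
\]
Our standing hypothesis, in force through Theorem \ref{Rigid}, is that for some $0<T\le\infty$ there are open sets $D_t$ with
\begin{equation}\label{Hyp}
K\subset D_t\subset G,\qquad X_t=\cS(D_t)|_K,\qquad0<t<T.
\end{equation}
By the {\it polynomial case} we mean that $G=\R^N,$ $T=\infty$ and $V_n$ consists of the polynomial solutions of degree at most $n.$ In that case (\ref{Hyp}) says precisely that $K$ is sharp.

Let $W_t$ be the component of $D_t$ that contains $a.$ We regard $\cS(W_t)$ as a subspace of $\cS(D_t),$ extending its elements by zero. The space $X_t$ is a Fr\'echet space for the increasing family of norms
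\[
[f]_s:=\|f\|_K+\sup_{n\ge0}e^{ns}d_n(f),\qquad0<s<t.
\]
Our first step is to turn (\ref{Hyp}) into estimates. Constants $C$ never depend on $n,$ but may change from line to line.

\begin{Lemma}\label{Est}
Let $0<t<T.$
\begin{itemize}
\item[(a)] For each $0<s<t$ there are a compact $L\subset W_t$ and $C$ such that $[u]_s\le C\|u\|_L$ for all $u\in\cS(W_t).$
\item[(b)] For each compact $L\subset W_t$ there are $0<s<t$ and $C$ such that $\|u\|_L\le C[u]_s$ for all $u\in\cS(D_t).$
\item[(c)] If $u\in\cS(D_t)$ and $p_n\in V_n$ satisfy $\limsup\|u-p_n\|_K^{1/n}\le e^{-t},$ then $p_n\to u$ locally uniformly in $W_t.$
\end{itemize}
\end{Lemma}
\pf The restriction map $\cS(D_t)\to X_t$ has closed graph, since convergence in either space implies uniform convergence on $K.$ Hence it is continuous, which gives (a).

The map is onto, and therefore open. Thus, given $L,$ there are $s$ and $C$ such that each $f\in X_t$ has an extension $v\in\cS(D_t)$ with $\|v\|_L\le C[f]_s.$ Any two extensions of $f$ agree near $a,$ and so on $W_t.$ This gives (b).

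For (c), note that $d_j(u-p_n)\le\|u-p_{\max(j,n)}\|_K.$ Consequently, for $s<t,$
\[
[u-p_n]_s\le2\sup_{j\ge n}e^{js}\|u-p_j\|_K\longrightarrow0,
\]
and we may apply (b). \eop

The {\it extremal growth} of $V_n$ at $x\in G$ is
\[
\Phi_n(x):=\max\{|p(x)|\,:\,p\in V_n,\ \|p\|_K\le1\}.
\]
Let $U_t$ be the open set of those points of $G$ that have a neighbourhood on which $\Phi_n\le Ce^{ns}$ for all $n,$ with some $C$ and some $s<t.$

\begin{Lemma}\label{Comp}
For $0<t<T,$ $W_t$ is the component of $U_t$ that contains $a.$
\end{Lemma}
\pf For $p\in V_n$ we have $[p]_s\le2e^{ns}\|p\|_K,$ so that $W_t\subset U_t$ by Lemma \ref{Est}(b). Let $W'$ be the component of $U_t$ containing $W_t,$ and suppose that $W'\ne W_t.$ Then there is a point $y\in W'\cap\partial W_t.$ As $y\notin D_t,$ we have $E_y\in\cS(D_t).$ Let $p_n\in V_n$ be best approximants to $E_y$ on $K.$ Since
\[
|p_{n+1}-p_n|\le2d_n(E_y)\,\Phi_{n+1},
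\]
the $p_n$ converge locally uniformly in $W'$ to a solution. By Lemma \ref{Est}(c) this solution equals $E_y$ on $W_t,$ and hence on the connected set $W'\setminus\{y\}.$ This contradicts (E1). \eop

It follows that the $W_t$ increase with $t.$ Moreover $W_t=\bigcup_{s<t}W_s,$ because a path in $U_t$ lies in some $U_s$ with $s<t.$ Thus, if we define
\[
W:=\bigcup_{0<t<T}W_t,\qquad g(x):=\inf\{t>0\,:\,x\in W_t\},\quad x\in W,
\]
then $W$ is connected and $W_t=\{g<t\}.$

\begin{Proposition}\label{Cont}
The function $g:W\to[0,T)$ is continuous, and $\{g\le s\}$ is compact for $0\le s<T.$
\end{Proposition}
\pf It suffices to show that $\overline{W_s}$ is a compact subset of $W_t$ for $0<s<t<T,$ for then $\{g\le s\}=\bigcap_{t>s}\overline{W_t}$ whenever $0\le s<T.$ We argue as in the Cartan--Thullen theorem.

Fix $s<r<t$ and take $L\subset W_t$ from Lemma \ref{Est}(a) for the norm $[\,\cdot\,]_r.$ Let $x\in W_s,$ so that $\Phi_n(x)\le C_xe^{ns}.$ If $u\in\cS(W_t)$ has best approximants $p_n,$ then by Lemma \ref{Est}(c),
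\begin{equation}\label{Hull}
|u(x)|\le|p_0(x)|+\sum_{n\ge0}2d_n(u)\Phi_{n+1}(x)\le C_x'[u]_r\le C_x''\|u\|_L.
\end{equation}
By (E4), each $0\ne\xi\in\R^N$ is the real part of a characteristic vector $\zeta.$ Taking $u(z)=e^{j\zeta\cdot z}$ in (\ref{Hull}) and letting $j\to\infty,$ we get $\xi\cdot x\le\max_{z\in L}\xi\cdot z.$ Hence $W_s$ is bounded.

Now let $\delta>0$ be the distance from $L$ to the complement of $W_t,$ and suppose that $|x-y_0|<\delta$ for some $y_0\notin W_t.$ By (\ref{Hull}) and the Hahn--Banach theorem there is a complex measure $\mu$ on $L$ with $u(x)=\int u\,d\mu$ for all $u\in\cS(W_t).$ Applying this to the derivatives of $E_{y_0},$ we see that
\[
y\mapsto E(x-y)\qquad\hbox{and}\qquad y\mapsto\int_LE(z-y)\,d\mu(z)
\]
have the same Taylor series at $y_0.$ They therefore agree on the ball $|y-y_0|<\delta$ with the point $x$ removed. But the first is, up to sign, a fundamental solution with pole $x,$ while the second is a solution in the whole ball. This contradiction shows that $W_s$ stays at distance at least $\delta$ from the complement of $W_t.$ \eop

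\begin{Lemma}\label{Log}
In the polynomial case, $W=\R^N$ and $g(x)-\log(1+|x|)$ is bounded.
\end{Lemma}
\pf We have $\Phi_n\le Ce^n$ on some ball $|x-a|\le\rho.$ A polynomial of degree $n$ that is bounded by 1 on $[-1,1]$ is bounded by $(2\lambda)^n$ at $\lambda\ge1.$ Using this on the lines through $a,$ we obtain
\[
\Phi_n(x)\le Ce^n\max(1,2|x-a|/\rho)^n.
\]
By Lemma \ref{Comp}, $W_t$ contains the ball $|x-a|<\rho e^{t-1}/2$ for $t>1.$

Conversely, let $\zeta$ be a characteristic vector whose real part is the $j$th coordinate vector. Since $(\zeta\cdot x)^n\in V_n,$ every $x\in U_t$ satisfies $|x_j|\le|\zeta\cdot x|\le e^t\max_{z\in K}|\zeta\cdot z|.$ Hence $|x|\le Ce^t$ on $W_t.$ \eop

\section{A Two-Sided Carleman Type Estimate}\label{Carleman}

We assume in this section, and in Subsection \ref{Reg}, that $K\subset W.$ This holds in the polynomial case by Lemma \ref{Log}, and it obviously holds if $K$ is connected. Set
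\[
t_0:=\max_Kg,\qquad\Omega:=\{x\in W\,:\,g(x)>t_0\}.
\]
Then $K\subset W_t$ for $t>t_0.$ The open set $\Omega$ is disjoint from $K,$ and is non-empty since $\{g\le t_0\}$ is compact.

Choose Fekete points $b_j\in K$ for $V_n,$ i.e., $\dim V_n$ points that maximize the modulus of the Vandermonde determinant of a basis. The corresponding Lagrange basis $\ell_j\in V_n$ satisfies $\|\ell_j\|_K\le1.$ Hence the interpolant $\Pi_nf:=\sum_jf(b_j)\ell_j$ obeys
\begin{equation}\label{Leb}
\|f-\Pi_nf\|_K\le(1+\dim V_n)\,d_n(f).
\end{equation}
The central object is the error in interpolating the fundamental solution,
\begin{equation}\label{Kernel}
\cE_n(x,y):=E_y(x)-\Pi_nE_y(x)=E(x-y)-\sum_jE(b_j-y)\,\ell_j(x),\qquad y\notin K.
\end{equation}
Its growth in $x$ and its decay in $y$ turn out to be governed by the {\it same} function $g.$

\begin{Lemma}\label{KernelEst}
Let $M\subset\Omega$ be compact and $\varepsilon>0.$ There is a $C$ such that, for all $n$ and all $x,y\in M$ with $x\ne y,$
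\begin{align}
\|\cE_n(\cdot,y)\|_K&\le Ce^{-n(g(y)-\varepsilon)},\label{Decay}\\
|\cE_n(x,y)|&\le C\,(1+|E(x-y)|)\,e^{n(g(x)-g(y)+\varepsilon)}.\label{Both}
\end{align}
\end{Lemma}
\pf Given $y_0\in M,$ choose $\max(t_0,g(y_0)-\varepsilon/2)<s<t<g(y_0),$ and take $L\subset W_t$ from Lemma \ref{Est}(a). For $y$ near $y_0$ we have $E_y\in\cS(W_t),$ $\|E_y\|_L\le C$ and $g(y)-\varepsilon/2<s.$ As $K\subset W_t,$ this gives $d_n(E_y)\le Ce^{-n(g(y)-\varepsilon/2)}$ for such $y.$ Now (\ref{Decay}) follows from (\ref{Leb}) and compactness.

Similarly, each $x_0\in M$ lies in $U_t$ for all $t>g(x_0),$ so that by continuity and compactness
\[
\Phi_n(x)\le Ce^{n(g(x)+\varepsilon)},\qquad x\in M.
\]
Set $q_j:=\Pi_jE_y-\Pi_{j-1}E_y\in V_j,$ where $\Pi_{-1}:=0.$ By (\ref{Decay}), $\|q_j\|_K\le Ce^{-j(g(y)-\varepsilon)},$ and hence
\[
|q_j(x)|\le Ce^{j\gamma},\qquad\gamma:=g(x)-g(y)+2\varepsilon.
\]
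Suppose first that $\gamma\le-\varepsilon.$ Then $x\in W_t$ and $E_y\in\cS(W_t)$ for $t=g(y).$ By (\ref{Leb}) and Lemma \ref{Est}(c), $\Pi_nE_y(x)\to E_y(x),$ and so
\[
|\cE_n(x,y)|\le\sum_{j>n}|q_j(x)|\le\frac{Ce^{n\gamma}}{1-e^{-\varepsilon}}.
\]
If instead $\gamma>-\varepsilon,$ then
\[
|\cE_n(x,y)|\le|E(x-y)|+\sum_{j=0}^n|q_j(x)|\le\big(|E(x-y)|+C(n+1)\big)e^{n(\gamma+\varepsilon)}.
\]
In both cases we obtain (\ref{Both}) with $4\varepsilon$ in place of $\varepsilon,$ which is enough. \eop

\begin{Proposition}\label{TwoSided}
Let $M\subset\Omega$ be compact and $\varepsilon>0.$ There is a $C$ such that, for either sign, all $n$ and all smooth $v$ supported in $M,$
\[
\|e^{\pm ng}v\|_M\le Ce^{n\varepsilon}\,\|e^{\pm ng}P(\partial)v\|_M.
\]
\end{Proposition}
\pf The sum in (\ref{Kernel}) is a solution in $\Omega$ as a function of $x,$ and also as a function of $y.$ The transpose of $P(\partial)$ is $(-1)^mP(\partial).$ Integration by parts therefore gives, for $x,y\in M,$ the two representations
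\begin{align*}
v(x)&=\int_M\cE_n(x,y)\,(P(\partial)v)(y)\,dy,\\
(-1)^mv(y)&=\int_M\cE_n(x,y)\,(P(\partial)v)(x)\,dx.
\end{align*}
Insert (\ref{Both}) and recall that $E$ is locally integrable. The first formula gives the estimate with $e^{-ng},$ and the second that with $e^{ng}.$ \eop

\begin{Corollary}\label{Max}
Let $O\subset\Omega$ be open, and let $h$ and $\psi$ be smooth functions on $O,$ with $h$ nowhere zero, such that $he^{n\psi}\in\cS(O)$ for every $n.$ Then, for either sign and every compact $M\subset O,$ the function $\re\psi\pm g$ attains its maximum over $M$ on $\partial M.$
\end{Corollary}
\pf Let $w:=\re\psi\pm g,$ and suppose that $w(x_0)-\delta>\max_{\partial M}w$ for some $x_0\in M$ and $\delta>0.$ Choose a smooth $\chi,$ supported in the interior of $M,$ that equals 1 near the compact set $\{x\in M:w(x)\ge w(x_0)-\delta\}.$ For $v:=\chi he^{n\psi},$ the function $P(\partial)v$ vanishes on this set. Proposition \ref{TwoSided} gives, for $n\ge1,$
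\[
|h(x_0)|e^{nw(x_0)}\le Ce^{n\varepsilon}n^me^{n(w(x_0)-\delta)},
\]
which is false for $\varepsilon<\delta$ and large $n.$ \eop

The same kernel lets us recover $K$ from $g.$

\begin{Lemma}\label{Zero}
If $t_0=0$ then $\{g=0\}=K.$
\end{Lemma}
\pf Clearly $g=0$ on $K.$ Let $y_0\notin K.$ As $\R^N\setminus K$ is connected, there is a bounded connected open set $O,$ with closure disjoint from $K,$ that contains $y_0$ and a closed ball $B\subset\Omega.$ Uniformly in $x\in K,$ the solutions $\cE_n(x,\cdot)\in\cS(O)$ are bounded by $C\dim V_n$ on $O$ and, by (\ref{Decay}), are exponentially small on $B.$ By (E3), $\|\cE_n(\cdot,y_0)\|_K$ is exponentially small.

Thus $E_{y_0}|_K\in X_t$ for some $0<t<T,$ and it has an extension $u\in\cS(D_t).$ Since $K$ is determining, $u=E_{y_0}$ near $a,$ and hence on $W_t\setminus\{y_0\}.$ By (E1), $y_0\notin W_t.$ \eop

\section{The Laplacian and its Powers}\label{Laplace}

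We now take $P(\partial)=\Delta^k,$ $k\ge1,$ so that all harmonic functions are solutions.

\subsection{The Regularity of $g$}\label{Reg}

So far $g$ is only known to be continuous. Following H\"ormander's method for finding necessary conditions for Carleman estimates \cite[Chapter VIII]{H1}, we test against solutions that concentrate at a point. Because of the loss $e^{n\varepsilon}$ in Proposition \ref{TwoSided} we use exact solutions, which the Kelvin transform supplies. For a vector $\tau$ we write $\varphi_{\tau\tau}:=\sum\tau_i\tau_j\partial_i\partial_j\varphi.$

\begin{Lemma}\label{Touch}
Fix a sign. Suppose that $\varphi$ is $C^2$ and $\varphi\ge\pm g$ near $x_0\in\Omega,$ with equality at $x_0,$ and that $\nabla\varphi(x_0)\ne0.$ Let $\nu$ be the unit vector in the direction of $\nabla\varphi(x_0).$ Then
\[
\varphi_{\nu\nu}(x_0)+\varphi_{\tau\tau}(x_0)\ge0\qquad\hbox{for every unit vector }\tau\perp\nu.
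\]
\end{Lemma}
\pf Choose orthonormal coordinates with $x_0=0,$ $\nu=e_1$ and $\tau=e_2.$ Write $z=x_1+ix_2$ and $x''=(x_3,\ldots,x_N).$ Taylor's formula reads
\[
\varphi(x)=\varphi(0)+\alpha x_1+\kappa|z|^2+\re(cz^2)+q(x)+o(|x|^2),
\]
where $\alpha>0,$ $c\in\C,$ $4\kappa=\varphi_{\nu\nu}(0)+\varphi_{\tau\tau}(0),$ and $q$ is a quadratic form with $|q(x)|\le C(|z||x''|+|x''|^2).$ Suppose that $\kappa<0.$ Then we may fix $\beta>0$ so large that the form
\begin{equation}\label{Neg}
\kappa|z|^2+q(x)-\alpha\beta|x''|^2
\end{equation}
is negative definite.

Let $\sigma:=1+2\beta x_1+\beta^2|x|^2.$ The Kelvin transform, followed by translation by $\beta e_1$ and a second Kelvin transform, takes an entire harmonic function $u$ to
\[
\sigma^{1-N/2}\,u\!\left(\frac{x+\beta|x|^2e_1}{\sigma}\right),
\]
which is therefore harmonic near $0.$ In particular, $\sigma^{1-N/2}F(w)$ is harmonic near $0$ for every entire holomorphic $F,$ where
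\[
w:=\frac{z+\beta|x|^2}{\sigma}=z-\beta z^2+\beta|x''|^2+O(|x|^3).
\]
Here we have used $|z|^2-2x_1z=-z^2.$ Now set
\[
\psi:=-\alpha w-(\alpha\beta+c)w^2=-\alpha z-cz^2-\alpha\beta|x''|^2+O(|x|^3).
\]
The functions $\sigma^{1-N/2}e^{n\psi}$ are all harmonic on one neighbourhood of $0,$ and $\re\psi+\varphi-\varphi(0)$ equals (\ref{Neg}) up to $o(|x|^2).$ Hence $\re\psi+\varphi,$ and with it $\re\psi\pm g,$ has a strict local maximum at $0.$ This contradicts Corollary \ref{Max}. \eop

We will need two known results.

\begin{itemize}
\item[(R1)] Let $\Delta_N\varphi:={\rm div}(|\nabla\varphi|^{N-2}\nabla\varphi)$ be the $N$-Laplacian. A continuous function $u$ is a {\it viscosity solution} of $\Delta_Nu=0$ if $\Delta_N\varphi(x_0)\ge0$ whenever a $C^2$ function $\varphi$ touches $u$ or $-u$ from above at $x_0.$ Viscosity solutions are weak solutions (Juutinen, Lindqvist and Manfredi \cite{JLM}). Weak solutions are of class $C^1$ (see \cite{E}), and are smooth where their gradient is non-zero (see \cite{Le}).
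\item[(R2)] (Liouville) If a smooth vector field $Y$ on a connected open subset of $\R^N,$ $N\ge3,$ is {\it conformal Killing}, i.e., the symmetric part of its derivative $DY$ is at each point a multiple of the identity, then the components of $Y$ are polynomials of degree at most 2 (see e.g.\ \cite{AFGS}).
\end{itemize}

\begin{Proposition}\label{LCW}
The function $g$ is smooth and has no critical points in $\Omega.$ With $\nu:=\nabla g/|\nabla g|,$ it satisfies
\begin{equation}\label{Bracket}
g_{\nu\nu}+g_{\tau\tau}=0\qquad\hbox{for every unit vector }\tau\perp\nu.
\end{equation}
\end{Proposition}
\pf Let $\varphi$ touch $g$ or $-g$ from above at $x_0\in\Omega.$ If $\nabla\varphi(x_0)=0$ then $\Delta_N\varphi(x_0)=0,$ as $N>2.$ Otherwise, complete the direction $\nu$ of $\nabla\varphi(x_0)$ to an orthonormal basis $\nu,\tau_2,\ldots,\tau_N.$ By Lemma \ref{Touch} we have, at $x_0,$
\[
\Delta_N\varphi=|\nabla\varphi|^{N-2}\big(\Delta\varphi+(N-2)\varphi_{\nu\nu}\big)
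=|\nabla\varphi|^{N-2}\sum_{j=2}^N(\varphi_{\nu\nu}+\varphi_{\tau_j\tau_j})\ge0.
\]
By (R1), $g\in C^1(\Omega)$ and $g$ is smooth on $\Omega':=\{x\in\Omega:\nabla g(x)\ne0\}.$ There we may take $\varphi=g$ and $\varphi=-g$ in Lemma \ref{Touch}, and so (\ref{Bracket}) holds on $\Omega'.$ It remains to prove that $\Omega'=\Omega.$

As observed in \cite[Lemma 2.9]{DKSU}, (\ref{Bracket}) makes $Y:=\nabla g/|\nabla g|^2$ a conformal Killing field. Indeed, write $g''$ for the Hessian, and let $\xi=s\nu+\eta$ with $\eta\perp\nu.$ Then
\[
|\nabla g|^2\,\xi\cdot(DY)\xi=g''(\xi,\xi)-2s\,g''(\nu,\xi)=-s^2g_{\nu\nu}+g_{\eta\eta}=-g_{\nu\nu}|\xi|^2.
\]
By (R2), $Y$ agrees with a polynomial field on each component of $\Omega'.$ Hence $|\nabla g|=1/|Y|$ is bounded away from zero on the bounded subsets of that component. As $\nabla g$ is continuous, the component is closed in $\Omega,$ and so is a component of $\Omega.$

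On any other component of $\Omega$ the function $g$ would equal a constant $s\in(t_0,T).$ The closure of that component would then lie in the compact set $\{g=s\}\subset\Omega.$ The component would thus be both open and compact, which is impossible. \eop

\noindent{\bf Remark.} Condition (\ref{Bracket}) defines the limiting Carleman weights of \cite{KSU,DKSU}, which were introduced for the Calder\'on problem. For $N=2$ it says only that $g$ is harmonic, as every Green function is. For $N\ge3$ it forces the level sets to be umbilical, and so to be pieces of spheres or hyperplanes, a fact which \cite{DKSU} credits to Sj\"ostrand.

\subsection{Only Balls Occur}

\begin{Theorem}\label{Rigid}
Let $N\ge3$ and $P(\partial)=\Delta^k.$ Let $K$ be determining, with connected complement, and suppose that (\ref{Hyp}) holds. Assume that either
\begin{itemize}
\item[(i)] we are in the polynomial case, or
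\item[(ii)] $K$ is connected, while $G,$ $V_n$ and $T$ are arbitrary, as in Section \ref{Levels}.
\end{itemize}
Then $K$ is a closed ball.
\end{Theorem}
\pf We first check that $\Omega$ is connected. In case (i) it is the complement of a compact set. If it had a bounded component $\Omega_0,$ we could choose $t_0<s<\sup_{\Omega_0}g.$ Then $g$ would not attain its maximum over the compact set $\{x\in\Omega_0:g(x)\ge s\}$ on the boundary, contrary to Corollary \ref{Max} with $h=1$ and $\psi=0.$ In case (ii), $K\subset W_t$ for all $t,$ so that $t_0=0$ and, by Lemma \ref{Zero}, $\Omega=W\cap(\R^N\setminus K).$ These two open sets are connected and their union is $\R^N.$ By the Mayer--Vietoris sequence their intersection is connected.

By Propositions \ref{Cont} and \ref{LCW}, $g:\Omega\to(t_0,T)$ is a proper submersion. The flow of $\nabla g/|\nabla g|^2$ therefore identifies $\Omega$ with $\{g=t\}\times(t_0,T),$ for any $t\in(t_0,T).$ Thus $\partial W_t=\{g=t\}$ is a compact connected hypersurface. By (\ref{Bracket}), its normal curvature $g_{\tau\tau}/|\nabla g|$ does not depend on the unit tangent vector $\tau.$ As $N\ge3,$ it is a sphere, and the bounded set $W_t$ is a ball. Consequently
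\[
\{g\le t_0\}=\bigcap_{t>t_0}\overline{W_t}
\]
is a closed ball. Its radius is positive, since it contains $K$ and a single point is not determining. Let $B$ be its interior. In view of Lemma \ref{Zero}, we need only show that $t_0=0.$

Suppose that $t_0>0.$ The open set $W_{t_0}$ is contained in $B.$ On a small closed ball about $a$ we have $\Phi_n\le Ce^{nt_0/2},$ while on $\overline B$ we have $\Phi_n\le C_\varepsilon e^{n(t_0+\varepsilon)}$ for every $\varepsilon>0.$ By (E3), on each compact $L\subset B,$
\[
\Phi_n\le C_\varepsilon\exp\big(n\{\theta t_0/2+(1-\theta)(t_0+\varepsilon)\}\big),
\]
where $\theta>0$ does not depend on $\varepsilon.$ For small $\varepsilon$ the expression in braces is less than $t_0.$ Hence $B\subset U_{t_0},$ and $W_{t_0}=B$ by Lemma \ref{Comp}. A point of $K$ at which $g=t_0$ then lies on $\partial B=\partial W_{t_0},$ and so does not belong to $D_{t_0}.$ This contradicts $K\subset D_{t_0}.$ \eop

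We can now answer the question of the Introduction, which is the case $k=1$ of the following theorem.

\begin{Theorem}\label{Main}
Let $N\ge3$ and $P(\partial)=\Delta^k.$ A determining compact set $K\subset\R^N$ with connected complement is sharp if and only if it is a closed ball.
\end{Theorem}
\pf Necessity is Theorem \ref{Rigid}(i). Sufficiency is known for $k=1$ (see \cite{L}); we give the argument for all $k.$ Let $B_r:=\{|x|<r\}$ and $K=\overline{B_1}.$ By Almansi's theorem (see \cite{ACL}), every $u\in\cS(B_r)$ has a unique representation $u=\sum_{j=0}^{k-1}|x|^{2j}u_j$ with $u_j$ harmonic in $B_r.$ By the open mapping theorem, the $u_j$ depend continuously on $u.$ Expand $u_j=\sum_lu_{j,l}$ in homogeneous harmonic polynomials of degree $l.$ The standard bound for the zonal kernels gives
\[
\|u_{j,l}\|_{B_\rho}\le C(l+1)^N\|u_j\|_{B_\rho},\qquad\rho<r.
\]
If $r=e^t,$ truncation of these series shows that $u|_K\in X_t.$

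Conversely, if $u$ is a polynomial solution of degree at most $n,$ then $u_{j,l}=0$ for $l>n,$ by the orthogonality of spherical harmonics. Also $\|u_j\|_{B_\rho}\le C_\rho\|u\|_K$ for $\rho<1.$ Hence
\[
\|u\|_{B_r}\le C_{r,\rho}(n+1)^{N+1}(r/\rho)^n\|u\|_K,\qquad\rho<1<r.
\]
Applying this to the differences of successive best approximants to $f\in X_t,$ we see that these approximants converge locally uniformly in $B_{e^t}$ to a solution that extends $f.$ \eop

\subsection{A Sharp Set That Is Not Determining}

\begin{Proposition}\label{Segment}
For $P(\partial)=\Delta,$ the segment $K=[-1,1]\times\{0\}\subset\R\times\R^{N-1}$ is sharp.
\end{Proposition}
\pf Write $x=(x_1,x').$ Let $\Gamma_t\subset\C$ be the interior of the ellipse with foci $\pm1$ and semi-axes $\cosh t$ and $\sinh t,$ and let $D_t:=\{x:x_1+i|x'|\in\Gamma_t\},$ a prolate spheroid. If $F$ is holomorphic in $\Gamma_t,$ then the mean of $F(x_1+i\omega\cdot x')$ over the unit vectors $\omega\in\R^{N-1}$ is harmonic in $D_t$ and equals $F$ on $K.$ (This is the classical Laplace--Whittaker integral.) In particular, the harmonic polynomials of degree at most $n$ restrict on $K$ to all polynomials of degree at most $n$ in $x_1.$ By Bernstein's theorem, $X_t$ consists of the functions that extend holomorphically to $\Gamma_t,$ and so $X_t\subset\cS(D_t)|_K.$

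Conversely, let $u$ be harmonic in $D_t$ and let $0<s<t.$ Green's formula expresses $u(x_1,0)$ as an integral, over $y\in\partial D_s,$ of multiples of the kernel $((x_1-y_1)^2+|y'|^2)^{1-N/2}$ and its normal derivative in $y.$ As functions of $x_1$ these are singular only at the points $y_1\pm i|y'|\in\partial\Gamma_s.$ Since $\Gamma_s$ is simply connected, $u(x_1,0)$ extends holomorphically to $\Gamma_s.$ As $s<t$ was arbitrary, $u|_K\in X_t.$ \eop

\section{Other Elliptic Operators}\label{Elliptic}

We return to a general $P$ and suppose that $K$ is determining and sharp, so that we are in the polynomial case of Sections \ref{Levels} and \ref{Carleman}. This time it is the shape of $W_t$ for large $t$ that matters.

\begin{Lemma}\label{Shadow}
For each characteristic vector $\zeta$ there is a number $r(\zeta)>0$ such that
\[
\lim_{t\to\infty}e^{-t}\sup_{x\in W_t}\re(\lambda\zeta\cdot x)=r(\zeta)\,|\lambda|,\qquad\lambda\in\C.
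\]
\end{Lemma}
\pf By (E4), $x\mapsto\zeta\cdot x$ maps $\R^N$ onto $\C.$ The image of $W_t$ is $\{g_\zeta<t\},$ where
\[
g_\zeta(z):=\min\{g(x)\,:\,\zeta\cdot x=z\}.
\]
By Proposition \ref{Cont} and Lemma \ref{Log}, $g_\zeta$ is continuous and $v(z):=g_\zeta(z)-\log|z|$ is bounded for large $|z|.$ Choose $r_0>0$ such that $x\in\Omega$ whenever $|\zeta\cdot x|>r_0.$

We claim that $g_\zeta$ is superharmonic in $|z|>r_0.$ Let ${\cal D}$ be a closed disk in this region, and $F$ a holomorphic polynomial with $\re F\le g_\zeta$ on $\partial{\cal D}.$ For all large $\rho,$ the function $\re F(\zeta\cdot x)-g(x)$ is non-positive on the boundary of
\[
M:=\{x\,:\,\zeta\cdot x\in{\cal D},\ |x|\le\rho\}\subset\Omega.
\]
Since $e^{nF(\zeta\cdot x)}$ is a solution, Corollary \ref{Max} shows that this function is non-positive on $M.$ Hence $\re F\le g_\zeta$ on ${\cal D},$ which proves the claim.

Being bounded and superharmonic near $\infty,$ the function $v$ extends superharmonically across $\infty,$ with a finite value $\gamma$ there. Thus $\liminf_{z\to\infty}v(z)=\gamma,$ and the means of $v$ over the circles $|z|=r$ tend to $\gamma$ as $r\to\infty.$ It follows that the means of $|v-\gamma|$ tend to $0.$

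Fix $\varepsilon>0.$ For large $t$ the set $\{g_\zeta<t\}$ is then contained in the disk $|z|\le e^{t-\gamma+\varepsilon}.$ Moreover, it contains all of the circle $|z|=e^{t-\gamma-\varepsilon}$ except for a part whose angular measure tends to $0.$ The result follows, with $r(\zeta)=e^{-\gamma}.$ \eop

\begin{Theorem}\label{General}
Let $N\ge3,$ let $P$ be homogeneous and elliptic, and let $K\subset\R^N$ be a compact set with connected complement that is determining for $P.$ Then $K$ is sharp for $P$ if and only if there is a real linear change of variables that takes $P(\partial)$ to a constant multiple of a power of $\Delta,$ and $K$ to a closed ball.
\end{Theorem}
\pf All the notions involved are invariant under linear changes of variables, so sufficiency follows from Theorem \ref{Main}.

Suppose that $K$ is sharp. By Lemma \ref{Shadow} and (E4), the limit
\[
H(\xi):=\lim_{t\to\infty}e^{-t}\sup_{x\in W_t}\xi\cdot x
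\]
exists for every $\xi\in\R^N,$ and its restriction to each two-dimensional subspace is a Euclidean norm. Hence $H$ is a norm that satisfies the parallelogram law, and so $H(\xi)=|S\xi|$ for a real invertible matrix $S.$ Set $Q(\zeta):=(S\zeta)\cdot(S\zeta).$ For characteristic $\zeta$ and all $\lambda\in\C,$
\[
r(\zeta)^2|\lambda|^2=|\re(\lambda S\zeta)|^2=\tfrac12|\lambda|^2|S\zeta|^2+\tfrac12\re\big(\lambda^2Q(\zeta)\big),
\]
which forces $Q(\zeta)=0.$ By the Nullstellensatz, $P$ divides a power of $Q.$ But $Q$ has rank $N\ge3$ and is therefore irreducible, so that $P=cQ^k.$ The substitution $x=S^{\rm T}\tilde x$ turns $Q(\partial)$ into the Laplacian in $\tilde x,$ and by Theorem \ref{Main} it turns $K$ into a ball. \eop

For example, no determining set at all is sharp for $\partial_1^4+\partial_2^4+\partial_3^4$ in $\R^3.$

\medskip

Two questions are left open. We have not classified the sharp sets that, like the segment, lie in the zero set of a solution. Also, our argument uses a whole interval of rates, and we do not know whether a convex body other than a ball can satisfy (\ref{Sharp}) for a single value of $R.$

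\end{document}
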